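\documentclass[prb,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ed}{\mathbb{E}_{\rm dis}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sw}{\mathsf{S}}

\begin{document}

\title{Summable average l-bit tails suffice for the robustness of symmetry protected many-body localized phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topological index of a many-body localized spin chain with time reversal or any finite on-site symmetry is well defined and stable as soon as the l-bits have summable tails on average. The tails are measured by the squared Frobenius norm, and no quantum circuit or quasi-local diagonalizing unitary is assumed. Almost all eigenstates then share one index, and in the non-trivial time reversal class their entanglement spectra are asymptotically four-fold degenerate. The exponent is sharp: tails $r^{-1-\alpha}$ with $\alpha>0$ protect the phases, whereas tails $1/r$ allow a symmetric path between them. For random Hamiltonians containing arbitrarily weak symmetric local noise, a bound on the disorder-averaged tails suffices. The index therefore survives rare regions and long-range resonances in individual samples.
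\end{abstract}

\maketitle

\section{Introduction}

A fully many-body localized (MBL) chain has a complete set of commuting quasi-local conserved quantities, the l-bits~\cite{lbits}. Its highly excited eigenstates can therefore carry symmetry protected topological (SPT) order~\cite{Chandran,Bahri} of the kind known from gapped ground states~\cite{Pollmann,Chen}.

Wahl~\cite{Wahl} proved that, under time reversal symmetry, all eigenstates share a $\mathbb Z_2$ index, that the non-trivial value forces four-fold degenerate entanglement spectra, and that the index is constant along localized paths. Chan and Wahl~\cite{ChanWahl} extended this to on-site symmetry groups, and Ref.~\onlinecite{Li} treats two dimensions. These works assume that a shallow circuit reproduces every l-bit with vanishing error in operator norm. Long and Else~\cite{LongElse} assume that the l-bits and the operators flipping them are both local, which yields a quantum cellular automaton. Approximate automata have been analyzed by Ranard, Walter and Witteveen~\cite{RWW}, again in operator norm.

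Such hypotheses are strong in two respects. First, they bound the worst l-bit acting on the worst state, whereas numerical diagnostics usually measure infinite-temperature averages~\cite{CKVA}. Second, they must hold at every point of a path in a given sample. A generic path is expected to cross narrow resonances between distant regions~\cite{KNS}, and a single such resonance violates them.

In this article we remove both restrictions. We assume only that the average Frobenius weight of the l-bit tails is summable, and we prove existence and stability of the index for every finite symmetry group. We show that the resulting threshold exponent is optimal. For random chains we prove stability from a bound on the disorder average alone. This also gives a rigorous lower bound on the delocalization between two phases, a question studied numerically and by renormalization in Refs.~\onlinecite{Sahay,Jeyaretnam}. The logic of that bound follows the proof of delocalization between quantum Hall plateaus~\cite{GKS}.

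Sec.~II fixes the setting and Sec.~III describes the results informally. Sec.~IV contains the theorems and proofs, and Sec.~V concludes. The example establishing optimality is in the Appendix.

\section{Localization and symmetry protected order}

\subsection{Integrals of motion and their tails}

Consider a ring of $N$ sites of dimension $q$. We label an orthonormal eigenbasis of the Hamiltonian $H$ by $s\in\mathbb Z_q^N$ and write $\psi_s$ both for an eigenvector and for its projector. The l-bits are
\begin{equation}
\tau_i=\sum_s e^{2\pi \mathrm{i} s_i/q}\,\psi_s .
\end{equation}
For $q=2$ these are the usual $\tau^z_i$. We make no assumption about operators that flip them.

We use the Schatten norms $\|\cdot\|_1$ and $\|\cdot\|_2$ and the normalized Frobenius norm $\|X\|_F=q^{-N/2}\|X\|_2$. Expand $\tau_i$ in generalized Pauli strings. The squared moduli of the coefficients sum to one. Let $R$ be the largest distance from $i$ at which a string acts non-trivially, and let $w_i(r)$ be the total weight of the strings with $R>r$. Equivalently, $w_i(r)$ is the squared Frobenius distance from $\tau_i$ to the operators supported within distance $r$ of $i$. With $\bar w=N^{-1}\sum_iw_i$, we set
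\begin{equation}
\Lambda(r)=\langle R\,\mathbf 1_{R>r}\rangle=r\,\bar w(r)+\sum_{r'\ge r}\bar w(r') .
\end{equation}
Thus $\Lambda(0)$ is the mean range of an l-bit, and the non-increasing function $\Lambda(r)$ is the part of it due to ranges above $r$.

\subsection{Symmetry protected order in a finite window}

A finite group $G$ acts on each site by a representation in which a fixed set of elements is antiunitary. Time reversal is the case $G=\{1,\T\}$. (If $\T^2=-1$ on a spin, we merge neighboring spins into pairs.) We write ${}^gX=gXg^{-1}$. The finite group $H^2(G,U(1))$ is defined with antiunitary elements acting on phases by conjugation. For time reversal it is $\{\pm1\}$.

An \emph{arc} is a set of consecutive sites, and subscripts denote reduced states. The Bures distance $\beta(\rho,\rho')$ is the smallest Euclidean distance between purifications. Two regions $X,Y$ are \emph{$\epsilon$-independent} if $\beta(\rho_{XY},\rho_X\otimes\rho_Y)\le\epsilon$. On an open chain, an arc is \emph{$\epsilon$-separating} if everything to its left is $\epsilon$-independent of everything to its right.

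A \emph{window} $I=B_1B_2B_3$ consists of three consecutive arcs. A \emph{$\delta$-open state} for $I$ is a unit vector $\chi$ on an open chain $O_-B_1B_2B_3O_+$ such that each $B_j$ is $\delta$-separating and $\chi_I$ is within $\delta$ of a $G$-invariant state in trace norm. Here $O_\pm$ are arbitrary finite-dimensional systems carrying representations of $G$.

Lemma~4 provides a constant $\delta_0>0$ and assigns to each $\delta_0$-open state a class $\nu\in H^2(G,U(1))$. This is the class of the projective action of $G$ on the left end, that is, the standard SPT index~\cite{Pollmann,Chen,ElseNayak,Ogata}. Let $\mathcal K_\nu$ be the set of marginals $\chi_I$ of such states with class $\nu$. The lemma also shows that these sets are at least $\delta_0$ apart in trace norm. We say that a state $\psi$ of the ring \emph{has index $\nu$ in $I$} if the distance from $\psi_I$ to $\mathcal K_\nu$ is less than $\delta_0/2$.

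The basic examples have $q=2$, Pauli matrices $X_i,Z_i$, and $\T$ equal to complex conjugation times $\prod_iZ_i$. They are the paramagnet and the cluster model~\cite{Bahri},
\begin{equation}
H_+=\sum_iJ_iZ_i,\qquad H_-=\sum_iJ'_i\,X_{i-1}Z_iX_{i+1}. \label{eq:models}
\end{equation}
Their eigenstates have index $+1$ and $-1$, respectively (see the Appendix).

\section{Non-technical summary of the results and outline of the proof}

Table~\ref{tab} compares our setting with the circuit approach. The threshold has a simple origin. The total weight with which far-away l-bits reach a given point is a sum of tails over all distances. This weight controls our errors, and it is small when the tails are summable.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
 & Refs.~\onlinecite{Wahl,ChanWahl} & This article\\ \hline
Assumed structure & two-layer circuit & the $\tau_i$ only\\
Norm & operator norm, every l-bit & Frobenius norm, average over l-bits\\
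Decay & exponential & summable\\
Along a random path & every point, in the given sample & disorder average at each point\\
Eigenstates covered & all & all but a vanishing fraction\\ \hline
\end{tabular}
\caption{Hypotheses and conclusions. The exceptions in the last row are unavoidable under a Frobenius norm hypothesis.}\label{tab}
\end{table}

The proof has four steps. First, an eigenprojector is the product of two commuting projectors, one for the l-bits near an arc and one for the rest. For strictly local projectors this would imply that separated arcs are independent~\cite{BV}. We prove a robust version for typical eigenstates.

Second, we cut the ring open by measuring an arc. A careless measurement entangles the two new ends. We choose the measurement that reveals most about one end and show that it leaves them nearly independent.

Third, on the open chain the symmetry acts through one unitary at each end, which defines the index. It can be read off anywhere on the ring and is unaffected by randomizing a distant region. Hence it is the same for almost all eigenstates.

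Fourth, for random chains we express the index through time averages of local observables over a fixed finite time. These averages are continuous in the Hamiltonian and depend only on nearby couplings, so narrow resonances cannot change the index.

\section{Theorems and proofs}

\subsection{Theorems}

\noindent\textbf{Theorem 1.} \textit{There are constants $\eta_0,a,c>0$, depending only on $q$ and $G$, with the following property. Suppose that $H$ has a labeled eigenbasis such that}
\begin{enumerate}
\item \textit{each $\psi_s$ is $G$-invariant up to a phase (symmetry);}
\item \textit{for some integers $\ell\ge1$ and $1\le L\le N/200$ (localization on average),}
\begin{equation}
\eta:=\Lambda(\ell)+\ell^2\Lambda(L)\le\eta_0 .
\end{equation}
\end{enumerate}
\textit{Then the following statements hold.}
\begin{enumerate}
\item \textit{The eigenbasis determines a class $\nu\in H^2(G,U(1))$, independent of the labeling and of $\ell$ and $L$. A uniformly random eigenstate has index $\nu$ in a uniformly placed window of three arcs of length $6L$ with probability at least $1-c\eta^a$. For time reversal with $\nu=-1$, let $p_1\ge p_2\ge\dots$ be the Schmidt weights of a random eigenstate for a uniformly placed arc of any fixed length between $6L$ and $N/2$. Then (topological property)}
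\begin{equation}
\E\sum_{k\ge0}(p_{4k+1}-p_{4k+4})\le c\eta^a . \label{eq:four}
\end{equation}
\item \textit{If $H(\lambda)$, $0\le\lambda\le1$, has a continuous eigenbasis that satisfies the conditions for a dense set of $\lambda$, then $\nu$ is the same at all these points. The labeling, $\ell$ and $L$ may jump with $\lambda$ (topological stability).}
\end{enumerate}

Condition~1 is automatic for a symmetric $H$ with non-degenerate spectrum, and every analytic path has a continuous eigenbasis. If $\bar w(r)\le\Omega(r)$ for a non-increasing summable function $\Omega$ independent of $N$, then $\eta\to0$ for $L=\lfloor N/200\rfloor$ and slowly growing $\ell$. For $\Omega\propto r^{-1-\alpha}$ one obtains $\eta=O(N^{-\alpha^2/(2+\alpha)})$.

The hypothesis of Ref.~\onlinecite{Wahl}, with gate length $\ell_0$ a small fixed fraction of $N$, is a special case. It makes every $w_i(2\ell_0)$ stretched-exponentially small in $N$, and hence also $\eta$ for $\ell=L=2\ell_0$.

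\medskip
\noindent\textbf{Theorem 2.} \textit{Let $\Omega$ be non-increasing and summable, and let $0<\delta<1$. There is an integer $b=b(\Omega,\delta,q,G)$ with the following property. Suppose that the Hamiltonians}
\begin{equation}
H(\lambda)=\sum_xh_x(\lambda)+\sum_P\mu_PP,\qquad 0\le\lambda\le1,
\end{equation}
\textit{satisfy these conditions.}
\begin{enumerate}
\item \textit{The $h_x$ are independent random continuous functions of $\lambda$. They are symmetric, act near $x$, and have uniformly bounded range and norm. For each arc of $b$ sites, $P$ runs over a trace-orthogonal basis of the symmetric Hermitian operators on that arc, each of operator norm one. The $\mu_P$ are independent of each other and of the $h_x$. They are uniform on $[-\sigma,\sigma]$, where $\sigma>0$ is fixed but arbitrarily small (local randomness).}
\item \textit{For each $\lambda$, almost surely $H(\lambda)$ has a measurably chosen, symmetric, labeled eigenbasis, and the disorder average obeys $\Ed\,w_i(r)\le\Omega(r)$ for all $i$ and $r$ (localization in the disorder average).}
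\end{enumerate}
\textit{Then for every sufficiently large $N$ there is a single non-random class $\nu$ such that, for each $\lambda$, with probability at least $1-\delta$, Theorem~1 applies to $H(\lambda)$ and yields $\nu$.}

\medskip
The noise plays the role of the infinitesimal local perturbations in Ref.~\onlinecite{Wahl}. Some such condition is needed, since otherwise one could pass from $H_+$ to $H_-$ through $H=0$ with strictly local l-bits.

\medskip
\noindent\textbf{Corollary.} \textit{Let the couplings of each model in Eq.~\eqref{eq:models} be i.i.d., bounded and continuously distributed. For each non-increasing summable $\Omega$ there are $b$ and $\sigma_0>0$ such that the following holds. Every time reversal symmetric path that satisfies Condition~1 of Theorem~2, with $\sigma\le\sigma_0$, $\sum_xh_x(0)=H_+$ and $\sum_xh_x(1)=H_-$, violates Condition~2 for all large $N$.}

\medskip
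\noindent\textbf{Theorem 3.} \textit{For every $N\ge200$ there is a continuous path of time reversal invariant orthonormal bases from the eigenbasis of $H_+$ to that of $H_-$, each of which has a labeling with $w_i(6)\le80/N$ for all $i$. In particular, $w_i(r)\le40/r$ for all $i$ and all $r\ge1$, and $\Lambda(0)\le46$.}

\medskip
Thus neither $1/r$ tails for every single l-bit nor a bounded mean range protects the index.

\subsection{Proof of Statement 1}

From now on $c$ and $a$ are positive constants that depend only on $q$ and $G$ and may change from line to line. In an argument with small parameter $\delta$, the symbol $\approx$ means equality up to $c\delta^a$. We use the Euclidean norm for vectors and the trace norm for states. No constant depends on the size of a region.

We use the following standard facts. The metric $\beta$ contracts under channels and satisfies $\beta^2\le\|\rho-\rho'\|_1\le2\beta$ for states. It extends to unnormalized positive operators, with $\beta(xx^\dagger,yy^\dagger)\le\|x-y\|_2$. By Uhlmann's theorem~\cite{Uhlmann}, purifications of $\rho$ and $\rho'$ can be brought to distance $\beta(\rho,\rho')$ by an isometry on the purifying system.

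Two arcs are \emph{distant} if at least $2L$ sites lie between them on both sides. The symbol $\E$ averages over the label $s$ and over a common translation of all arcs involved.

Let $\D_C$ be the average over conjugations by Haar-random unitaries on $C$. It is the orthogonal projection onto the operators that act trivially on $C$. Define the symmetric stochastic matrix
\begin{equation}
p_C(t|s)=\tr[\psi_t\,\D_C(\psi_s)] .
\end{equation}

\noindent\textit{Lemma 1. -- (a) For distant arcs $A$ and $C$, $\E\,\beta(\psi_{s,AC},\psi_{s,A}\otimes\psi_{s,C})^2\le c\Lambda(L)$.}

\textit{(b) The weight $\gamma$ of $\psi_{s,A}$ outside its $q^{2\ell}$ largest eigenvalues obeys $\E\gamma\le c\Lambda(\ell)$.}

\textit{(c) If at least $4L$ sites lie between $A$ and $C$ on both sides and $t$ is drawn from $p_C(\cdot|s)$, then $\E\|\psi_{s,A}-\psi_{t,A}\|_1\le c\Lambda(L)^{1/2}$.}

\medskip
\noindent\textit{Proof of Lemma 1. --} For an operator $f=\sum_sf(s)\psi_s$, expanding the square gives
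\begin{equation}
\|f-\D_Cf\|_F^2=\tfrac12q^{-N}\sum_{s,t}p_C(t|s)\,|f(s)-f(t)|^2 . \label{eq:dirichlet}
\end{equation}
Let $J$ be a set of sites at distance more than $r$ from the arc $C$. Let $P_J(s_J)$ project onto given values of the l-bits in $J$. We apply Eq.~\eqref{eq:dirichlet} to these projectors and to the $\tau_i$, and use a union bound:
\begin{equation}
\sum_{s_J}\|P_J(s_J)-\D_CP_J(s_J)\|_F^2=\Pr(s_J\ne t_J)\le c\sum_{i\in J}\|\tau_i-\D_C\tau_i\|_F^2 . \label{eq:leak}
\end{equation}
A string of $\tau_i$ contributes to the right side only if $R>r$ and an end site of $C$ is within distance $R$ of $i$. This happens for at most $2(2R+1)\le6R$ translations. The translation average of Eq.~\eqref{eq:leak} is therefore at most $c\Lambda(r)$.

(a) Let $B$ be the complement of $AC$. Let $J$ consist of all sites at distance more than $L$ from $C$. Its complement $J'$ is at distance more than $L$ from $A$. Set
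\begin{equation}
K_1=\D_CP_J(s_J),\qquad K_2=\D_AP_{J'}(s_{J'}).
\end{equation}
These are positive operators on $AB$ and $BC$. Since $\psi_s=P_JP_{J'}$,
\begin{equation}
K_1K_2-\psi_s=(K_1-P_J)K_2+P_J(K_2-P_{J'}) .
\end{equation}
Using $\sum_{s_{J'}}K_2^2\le1$, $\sum_{s_J}P_J=1$ and Eq.~\eqref{eq:leak}, we find that $\epsilon:=\|K_1K_2-\psi_s\|_2$ obeys $\E\epsilon^2\le c\Lambda(L)$.

Fix $s$ and drop it from the notation. Taking adjoints shows $\|[K_1,K_2]\|_2\le2\epsilon$. Let $Y=(\tr_AK_1^2)^{1/2}$, an operator on $B$. The function $\rho\mapsto\|[\sqrt\rho,K_2]\|_2^2$ is convex~\cite{WY} and invariant under conjugation by unitaries on $A$. Averaging $\rho=K_1^2$ over them gives $\|[Y,K_2]\|_2\le2\epsilon$, with the norm now taken on $BC$.

Define a channel from $B$ to $AB$ by
\begin{equation}
\mathcal R(x)=K_1\big(1_A\otimes Y^{-1}xY^{-1}\big)K_1
\end{equation}
on the support of $Y$, and extend it to the kernel arbitrarily. It maps $YK_2^2Y$ to $K_1K_2^2K_1$. Moreover,
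\begin{equation}
\beta(\psi_{BC},K_2Y^2K_2)\le\epsilon,\quad\beta(K_2Y^2K_2,YK_2^2Y)\le2\epsilon,\quad\beta(K_1K_2^2K_1,\psi)\le\epsilon ,
\end{equation}
where the first bound follows by tracing $K_2K_1^2K_2$ over $A$. Hence $\beta(\mathcal R(\psi_{BC}),\psi)\le4\epsilon$.

Now apply $\mathcal R$ to $\psi$ while keeping the original system $A$. Since $\psi$ is pure, the result is within $4\epsilon$ of $\zeta\otimes\psi$ for some state $\zeta$ of the original $A$. That system and $C$ were not touched, so $\beta(\psi_{AC},\zeta\otimes\psi_C)\le4\epsilon$. It follows that $A$ and $C$ are $8\epsilon$-independent.

(b) We may assume $|A|>2\ell$. Let $C$ be the complement of $A$, and let $J$ consist of the $|A|-2\ell$ sites at distance more than $\ell$ from $C$. As an operator on $A$, $K=\D_CP_J(s_J)$ obeys $0\le K\le1$ and $\tr_AK=q^{2\ell}$. Thus $\gamma\le1-\tr K\psi_{s,A}=\Pr(t_J\ne s_J|s)$, and Eq.~\eqref{eq:leak} applies.

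(c) Let $A^+$ be $A$ enlarged by $2L$ sites on each side, and choose $J,J'$ as in (a) for the pair $A^+,C$. With $\rho_s=\D_C\psi_s$, compare the two families of operators
\begin{equation}
x_t=\psi_t\sqrt{\rho_s},\qquad y_t=\delta_{t_J,s_J}\,[\D_{A^+}P_{J'}(t_{J'})]\sqrt{\rho_s}.
\end{equation}
If $\D_{A^+}$ is omitted, $\sum_t\|x_t-y_t\|_2^2$ equals $2\Pr(t_J\ne s_J|s)$. The mean squared change caused by $\D_{A^+}$ is the left side of Eq.~\eqref{eq:leak} for $J'$ and $A^+$, because the average of $\rho_s$ over $s$ is maximally mixed. By the Cauchy--Schwarz inequality,
\begin{equation}
\E\sum_t\|p_C(t|s)\psi_t-y_ty_t^\dagger\|_1\le c\Lambda(L)^{1/2}.
\end{equation}
The family $y_ty_t^\dagger$ arises from $\psi_s$ by a trace non-increasing operation on the complement of $A^+$. By (a), its marginals on $A$ equal $\tr(y_ty_t^\dagger)\,\psi_{s,A}$ up to a mean total error $c\Lambda(L)^{1/2}$. Comparing the traces and the marginals of the two families proves (c). \qed

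\medskip
The next lemma shows that two states which differ only in two places are related by a product of two unitaries. Its first hypothesis is an approximate form of the decoupling axiom of Ref.~\onlinecite{SKK}.

\medskip
\noindent\textit{Lemma 2. -- Let $\phi,\phi'$ be unit vectors on five systems $Z_1Y_1OY_2Z_2$. Suppose that (i) in $\phi$, each $Z_j$ is $\epsilon$-independent of the complement of $Z_jY_j$; (ii) $\beta(\phi_{Y_1OY_2},\phi'_{Y_1OY_2})\le\epsilon$; (iii) in $\phi'$, $Z_1Y_1$ and $Z_2Y_2$ are $\epsilon$-independent. Then $\|\phi'-u_1u_2\phi\|\le c\epsilon$ for some unitaries $u_j$ on $Z_jY_j$.}

\medskip
\noindent\textit{Proof of Lemma 2. --} All errors in this proof are $O(\epsilon)$. Let $\alpha_j$ purify $\phi_{Z_j}$ on $Z_jZ_j^*$. By (i) and Uhlmann's theorem there are isometries $V_j:Y_j\to Z_j^*Y_j'$ such that $V_j\phi$ is almost fixed by $|\alpha_j\rangle\langle\alpha_j|$. With $V=V_1V_2$, this gives $V\phi\approx\alpha_1\otimes\alpha_2\otimes\zeta$ for a unit vector $\zeta$.

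By (ii), $\phi'\approx U\phi$ for a unitary $U$ on $Z_1Z_2$. Hence $V\phi'\approx\xi\otimes\zeta$ with $\xi=U(\alpha_1\otimes\alpha_2)$. By (iii), the pure state $\xi$ is close in $\beta$ to a product of two mixed states. Its overlap with some product of their eigenvectors is at least as large, so $\xi\approx\xi_1\otimes\xi_2$.

Let $K=k_1\otimes k_2$ with the contractions $k_j=V_j^\dagger|\xi_j\rangle\langle\alpha_j|V_j$. Then $K\phi\approx\phi'$ and $K^\dagger\phi'\approx\phi$. Therefore $\|(1-|K|)\phi\|\le\|(1-K^\dagger K)\phi\|\le c\epsilon$. The unitaries in the polar decompositions $k_j=u_j|k_j|$ have the required property. \qed

\medskip
To cut the ring we use a theorem of Junge, Kubicki, Palazuelos and Villanueva (Corollary~1.2 of Ref.~\onlinecite{JKPV}). It states that the entangled bias of a quantum XOR game is at most a universal constant times its bias with one-way classical communication. We need it in the following form. For a Hermitian operator $\Delta$ on $AC$, let
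\begin{equation}
\|\Delta\|_\to=\sup\sum_y\|\tr_C(M_y\Delta)\|_1 ,
\end{equation}
where the supremum is over measurements (POVMs) $\{M_y\}$ on $C$. Then for every state $\rho$ on further systems $A'C'$ and all unitaries $U_1$ on $AA'$ and $U_2$ on $CC'$,
\begin{equation}
|\tr[(U_1\otimes U_2)(\Delta\otimes\rho)]|\le c\|\Delta\|_\to . \label{eq:JKPV}
\end{equation}
Passing from Hermitian contractions to unitaries costs a factor of at most four.

\medskip
\noindent\textit{Lemma 3. -- Let $\Sigma$ be an arc of at most $N-22L$ sites, and let up to six arcs $B\subset\Sigma$ of length at least $6L$ be given. These data determine an arc $A$ and a list of at most $c$ pairs of distant arcs with the following property. Let $\psi$ be a pure state in which every listed pair is $\epsilon$-independent, $0<\epsilon\le1$, and in which $\psi_A$ has weight at most $\gamma$ outside its $D$ largest eigenvalues. Put $\delta=\gamma+\epsilon\log(2D/\epsilon)$. Then there is a pure state $\chi$ on an arc $M\supset\Sigma$ such that $\chi_\Sigma\approx\psi_\Sigma$ and every given $B$ is $c\delta^a$-separating in the open chain $M$.}

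\medskip
\noindent\textit{Proof of Lemma 3. --} An arc containing a separating arc is separating, so we may assume $|B|=6L$. Divide the ring into consecutive arcs $E,A,B_0,C$. Here $|E|=|B_0|=6L$, and $A$ consists of $2L$ sites followed by $\Sigma$. Then $|C|\ge8L$. Let $M=AB_0C$, and let $M^-$ be $M$ without $2L$ sites at each end. The list consists of the pairs whose independence is used below.

\emph{Swapping two copies.} Let $\Sw_X$ exchange the region $X$ between two copies of the chain. Let $Q,Q'$ be distant arcs of length $6L$, and let $X$ be one of the two arcs between them. We claim that
\begin{equation}
\|\Sw_X\psi^{\otimes2}-W_QW_{Q'}\psi^{\otimes2}\|\le c\epsilon \label{eq:swap}
\end{equation}
for unitaries $W_Q$ and $W_{Q'}$ acting on both copies of $Q$ and of $Q'$.

Let $Z_1,Z_2$ be the middle thirds of $Q,Q'$, and let $\tilde X\supset X$ and $\tilde X'$ be the arcs between these thirds. Since $\tilde X$ and $\tilde X'$ are independent, $\phi=\psi^{\otimes2}$ and $\phi'=\Sw_{\tilde X}\phi$ satisfy (ii) of Lemma~2 with error $c\epsilon$. Hypothesis (i) holds because $Z_1$ and $Z_2$ are distant from the complements of $Q$ and $Q'$. Hypothesis (iii) holds because $Q,Q'$ are distant and the swap acts site by site. Absorbing $\Sw_{\tilde X\setminus X}$ into the resulting unitaries gives Eq.~\eqref{eq:swap}.

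\emph{Simulating $C$ from $E$.} Use Eq.~\eqref{eq:swap} with $Q=B_0$, $Q'=E$ and $X=C$. Keep only the first copy of $AE$ and the second copy of $C$. The first vector then yields $\psi_{AEC}$, and $W_{B_0}$ drops out of the second. Thus there is a channel $\mathcal R$ from $E$ to $EC$ with
\begin{equation}
\|\mathcal R(\psi_{AE})-\psi_{AEC}\|_1\le c\epsilon . \label{eq:sim}
\end{equation}

\emph{Choosing the measurement.} Compress $A$ to a $D$-dimensional system $\hat A$ by testing whether it lies in the span of the $D$ leading eigenvectors of $\psi_A$, and resetting it to the first of them if not. Let $h$ be the supremum, over measurements on $E$, of the mutual information $\mathcal I(k:\hat A)$ between the outcome $k$ and $\hat A$. Choose a measurement with $\mathcal I(k:\hat A)\ge h-\epsilon$. After refinement it has rank one, so outcome $k$ leaves a pure state $\chi_k$ on $M$.

Follow it by any measurement on $C$, which may depend on $k$, with outcome $y$. Preceded by $\mathcal R$, the combined procedure is again a measurement on $E$. Eq.~\eqref{eq:sim} and the Alicki--Fannes--Winter continuity bound~\cite{Winter} therefore give $\mathcal I(ky:\hat A)\le h+c\epsilon\log(2D/\epsilon)$. By the chain rule,
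\begin{equation}
\mathcal I(y:\hat A\,|\,k)\le c\delta .
\end{equation}
Put $\Delta_k=\chi_{k,AC}-\chi_{k,A}\otimes\chi_{k,C}$. The compression changes $\chi_k$ by at most $c\sqrt\gamma$ in trace norm on average. Since the measurements on $C$ were arbitrary, Pinsker's inequality shows that the mean of $\|\Delta_k\|_\to$ is at most $c\sqrt\delta$. Also, $E$ and $M^-$ are independent, so the mean of $\|\chi_{k,M^-}-\psi_{M^-}\|_1$ is at most $2\epsilon$. Fix an outcome for which both quantities are at most $c\sqrt\delta$, and drop the label $k$.

\emph{Separation.} Let $B$ be one of the given arcs and $B'$ the first $6L$ sites of $C$. Write $M=M_1BXB'M_2$. Eq.~\eqref{eq:swap} for $B,B',X$ involves only operators on $M^-$, so it holds approximately for $\chi^{\otimes2}$ as well. We also have $\Sw_M\chi^{\otimes2}=\chi^{\otimes2}$. Together these give
\begin{equation}
U_1U_2\chi^{\otimes2}\approx\chi^{\otimes2},\qquad U_1=W_B^\dagger\Sw_{M_1B},\quad U_2=W_{B'}^\dagger\Sw_{B'M_2}.
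\end{equation}
Here $U_1$ acts on the two copies of $A$, and $U_2$ on those of $C$. Since
\begin{equation}
\chi_{AC}^{\otimes2}-(\chi_A\otimes\chi_C)^{\otimes2}=\Delta\otimes\chi_{AC}+(\chi_A\otimes\chi_C)\otimes\Delta ,
\end{equation}
Eq.~\eqref{eq:JKPV} implies $\langle U_1\rangle\langle U_2\rangle\approx\langle U_1U_2\rangle\approx1$. Hence $\Sw_{M_1B}\chi^{\otimes2}\approx e^{\mathrm i\theta}W_B\chi^{\otimes2}$ for some phase. Take the marginal on the first copy of $M\setminus B$. The left side gives $\chi_{M_1}\otimes\chi_{XB'M_2}$ and the right side gives $\chi_{M\setminus B}$. So $B$ is separating. \qed

\medskip
The next lemma adapts the usual end-operator construction~\cite{ElseNayak,Ogata} to approximate finite chains.

\medskip
\noindent\textit{Lemma 4. -- There is $\delta_0>0$, depending only on $G$, such that each $\delta_0$-open state has a class in $H^2(G,U(1))$ with the following properties. (i) Two such states for the same window have the same class if $\|\chi_I-\chi'_I\|_1\le\delta_0$. (ii) If $\chi$ is $\delta_0$-open for two windows, and its marginal on an arc containing both is within $\delta_0$ of an invariant state, then the two classes agree.}

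\medskip
\noindent\textit{Proof of Lemma 4. --} Call operators on $O_-B_1$ left operators and those on $B_3O_+$ right operators. Lemma~2, with $Z_1=O_-$ and $Z_2=O_+$, applies to $\chi$ and $g\chi$. It gives left and right unitaries with
\begin{equation}
g\chi\approx u_gu'_g\chi . \label{eq:ends}
\end{equation}
We use two rules.

(R1) If $vv'\chi\approx\chi$ for left and right unitaries $v,v'$, then $v\chi$ is close to a phase times $\chi$. Indeed, $\langle v\rangle\langle v'\rangle\approx1$ because $B_2$ is separating.

(R2) If $x\chi\approx y\chi$ for left unitaries $x,y$, then ${}^gx\,u_g\chi\approx{}^gy\,u_g\chi$. To see this, apply $g$, insert Eq.~\eqref{eq:ends} and cancel $u'_g$.

Comparing $g(h\chi)$ with $(gh)\chi$ and using (R1), we obtain phases $\omega$ with
\begin{equation}
{}^gu_h\,u_g\chi\approx\omega(g,h)\,u_{gh}\chi .
\end{equation}
Evaluate ${}^{gh}u_k\,{}^gu_h\,u_g\chi$ once by combining the last two factors, and once by combining the first two with (R2). This gives
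\begin{equation}
\omega(g,h)\,\omega(gh,k)\approx{}^g\omega(h,k)\,\omega(g,hk).
\end{equation}
The cohomology classes are finitely many disjoint compact subsets of $U(1)^{G\times G}$. By compactness, $\omega$ is close to exactly one of them once the errors are small enough. This defines the class.

Any other solution $\hat u_g$ of Eq.~\eqref{eq:ends} obeys $\hat u_g\chi\approx z_gu_g\chi$ with phases $z_g$, by (R1). By (R2), $\hat\omega(g,h)\approx\omega(g,h)\,z_g\,{}^gz_h/z_{gh}$. So all solutions with error below some fixed tolerance give the same class. We take $\delta_0$ so small that every solution constructed in this proof meets that tolerance.

(i) Embed the end systems of the two states in their direct sums. Lemma~2 gives $\chi'\approx vv'\chi$ with left and right unitaries. Then ${}^gv\,u_gv^\dagger$ and its right counterpart solve Eq.~\eqref{eq:ends} for $\chi'$, with the same $\omega$.

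(ii) Form a third window from whichever $B_1$ ends further left, whichever $B_3$ begins further right, and the arc between them. The state $\chi$ is open for this window, and its unitaries $u_g,u'_g$ are admissible for both original windows. \qed

\medskip
\noindent\textit{Lemma 5. -- Let $G=\{1,\T\}$, and let $\chi$ be $\delta$-open with $\delta\le\delta_0$ and class $-1$. Then the ordered eigenvalues of $\chi_{B_2}$ obey $\sum_k(p_{4k+1}-p_{4k+4})\le c\delta^a$.}

\medskip
\noindent\textit{Proof of Lemma 5. --} This is a robust version of the Kramers argument of Ref.~\onlinecite{Pollmann}. Choose local bases in which $\T$ is complex conjugation. Take $u_1=u_1'=1$ and write $u=u_\T$. The class is the sign $\omega(\T,\T)$, so $u^*u\chi\approx-\chi$.

Let $\rho=\chi_{O_-B_1}$. In the norm $\|\cdot\|_2$ we have $u^*u\sqrt\rho\approx-\sqrt\rho$. Eq.~\eqref{eq:ends} gives $\rho^*\approx u\rho u^\dagger$. The inequality $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$ of Ref.~\onlinecite{PS} then gives $\sqrt{\rho^*}\approx u\sqrt\rho\,u^\dagger$. Hence $Y=u\sqrt\rho$ satisfies
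\begin{equation}
Y^\top=\sqrt{\rho^*}\,u^\top\approx u\sqrt\rho\,(u^*u)^\dagger\approx-Y .
\end{equation}
The non-zero singular values of an antisymmetric matrix come in pairs. So $\rho=Y^\dagger Y$ is close in trace norm to a state whose non-zero eigenvalues have even multiplicity. The same holds for $\rho'=\chi_{B_3O_+}$, since $\T^2\chi=\chi$ forces the same sign on the right.

The non-zero spectrum of $\chi_{B_2}$ equals that of the complementary marginal, which is close to $\rho\otimes\rho'$. The claim follows because the $\ell^1$ distance between ordered spectra is at most the trace norm distance. \qed

\medskip
We can now prove Statement~1, with $\eta$ as the small parameter. For a window $I$, define the Lipschitz functions
\begin{equation}
F_\nu(\rho)=\max\{0,\,1-\operatorname{dist}(\rho,\mathcal K_\nu)/\delta_0\}.
\end{equation}
We collect them into a vector $F$, measured in the maximum norm $|\cdot|$. On $\mathcal K_\nu$ it equals the unit vector $e_\nu$. Let $I_x$ be the window of three arcs of length $6L$ starting at $x$, and set
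\begin{equation}
f_x(s)=F(\psi_{s,I_x}),\qquad m=\E f_x(s). \label{eq:m}
\end{equation}

\emph{The index does not depend on position.} For any fixed $d$, the windows $I_x$ and $I_{x+d}$ lie in an arc $\Sigma$ of at most $3N/4\le N-22L$ sites. By Lemma~1, the parameters of Lemma~3 with $D=q^{2\ell}$ can be chosen to satisfy $\E(\gamma+\ell^2\epsilon^2)\le c\eta$. Outside an event of probability $c\sqrt\eta$ we thus have $\gamma+\ell^2\epsilon^2\le\sqrt\eta$, and hence $\gamma+\epsilon\log(2D/\epsilon)\approx0$.

Since $\psi_{s,\Sigma}$ is invariant, Lemma~3 then provides one state that is open for both windows, with error $\approx0$. By Lemma~4(ii), $f_x(s)$ and $f_{x+d}(s)$ are close to the same unit vector. In particular,
\begin{equation}
\E|f_x(s)-f_{x+d}(s)|\approx0\quad\text{for every }d. \label{eq:pos}
\end{equation}

\emph{The index does not depend on the eigenstate.} Regard each component of $f_x$ as an operator diagonal in the eigenbasis. Let $C_x$ be the arc of sites at distance more than $4L$ from $I_x$. Lemma~1(c) and Eq.~\eqref{eq:dirichlet} give $f_x\approx\D_{C_x}f_x$ in Frobenius norm, on average over $x$. For $y=x+\lfloor N/2\rfloor$, Eq.~\eqref{eq:pos} then yields, in the same sense,
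\begin{equation}
f_x\approx\D_{C_x}f_x\approx\D_{C_x}f_y\approx\D_{C_x}\D_{C_y}f_y .
\end{equation}
The last operator is a multiple of the identity, because $C_x\cup C_y$ is the whole ring. So $f_x(s)$ is close to its average over $s$. Together with Eq.~\eqref{eq:pos}, this gives $\E|f_x(s)-m|\approx0$.

As $f_x(s)$ is typically close to a unit vector, there is a class $\nu$ with
\begin{equation}
m\approx e_\nu,\qquad\E|f_x(s)-e_\nu|\approx0 .
\end{equation}
Markov's inequality gives the claimed probability. We choose $\eta_0$ so small that $|m-e_\nu|\le1/10$.

Condition~2 remains true if $L$ is increased to $L_*=\lfloor N/200\rfloor$. The first step above also applies to one window of each size, so both sizes give the same $\nu$ for small $\eta_0$. The vector $m$ at scale $L_*$ depends only on the unlabeled basis. Hence so does $\nu$.

Finally, take the arc in Eq.~\eqref{eq:four} as the middle arc of a window with $|B_1|=|B_3|=6L$. Apply the first step to this window and to the window $I_x$ with the same $B_1$. Outside an event of probability $\approx0$, we obtain an open state of class $\nu$ that approximates $\psi_s$ on the arc. Lemma~5 gives Eq.~\eqref{eq:four}. \qed

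\subsection{Proof of Statement 2}

Evaluate $m$ at scale $L_*$. It is a continuous function of the eigenbasis, and hence of $\lambda$. On a dense set, and therefore everywhere, it lies in one of the disjoint closed balls of radius $1/10$ around the $e_\nu$. It cannot move from one ball to another. \qed

\subsection{Proof of Theorem 2}

We first show that the noise forces local observables to dephase on a time scale independent of $N$. No assumption on level spacings is needed. Varying a single random coupling is a familiar device from Anderson localization~\cite{Simon}. Define
\begin{equation}
\mathcal M_T(X)=\frac1T\int_0^Te^{\mathrm iHt}Xe^{-\mathrm iHt}\,dt,\qquad P^{\rm diag}=\sum_s\tr(P\psi_s)\,\psi_s .
\end{equation}

\noindent\textit{Lemma 6. -- Under the conditions of Theorem~2, each noise operator $P$ obeys $\Ed\|\mathcal M_T(P)-P^{\rm diag}\|_F^2\to0$ as $T\to\infty$, uniformly in $N$, $\lambda$ and $P$.}

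\medskip
\noindent\textit{Proof of Lemma 6. --} The diagonal part of $\mathcal M_T(P)$ is $P^{\rm diag}$, and different eigenstates differ in at least one l-bit. Hence
\begin{equation}
\|\mathcal M_T(P)-P^{\rm diag}\|_F^2\le c\sum_i\|[\mathcal M_T(P),\tau_i]\|_F^2=c\sum_i\|\mathcal M_T([P,\tau_i])\|_F^2 .
\end{equation}
Each term is at most $4$. If $i$ is at distance $d\ge1$ from the arc of $P$, its mean is at most $4\Omega(d-1)$. This is summable, so it suffices to show that the mean of each term tends to zero uniformly.

Fix $i$ and $\kappa>0$, and choose $r$ with $\Omega(r)\le\kappa^3$. Call a sample regular if $w_i(r)\le\kappa^2$. This fails with probability at most $\kappa$. Partition the Frobenius unit ball of operators supported within distance $r$ of $i$ into $n=n(r,\kappa,q)$ measurable cells of diameter at most $\kappa$.

Freeze all random variables except $\mu=\mu_P$. Sort the regular values of $\mu$ into $n$ sets, according to the cell containing the truncation of $\tau_i(\mu)$. Two values $\mu,\mu'$ in the same set obey $\|\tau_i(\mu)-\tau_i(\mu')\|_F\le3\kappa$. The sets contained in an interval of length $2\kappa\sigma/n$ have total probability at most $\kappa$. Every other regular $\mu$ has a partner $\mu'$ in its set with $|\mu-\mu'|\ge\kappa\sigma/n$.

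Since $\tau_i(\mu')$ commutes with $H(\mu')$,
\begin{equation}
(\mu-\mu')\,[P,\tau_i(\mu')]=[H(\mu),\tau_i(\mu')] .
\end{equation}
Up to a factor $\mathrm i$, the right side is a time derivative under $H(\mu)$, so its time average has norm at most $2/T$. Therefore, outside an event of probability $2\kappa$,
\begin{equation}
\|\mathcal M_T([P,\tau_i(\mu)])\|_F\le6\kappa+\frac{2n}{\kappa\sigma T}.
\end{equation}
Let $T\to\infty$ and then $\kappa\to0$. \qed

\medskip
We turn to the theorem. We have $\Ed\Lambda(r)\le r\Omega(r)+\sum_{r'\ge r}\Omega(r')$, which tends to zero. Choose first $\ell$ and then $L$, both independent of $N$, such that $\Ed\eta\le\delta\eta_0/2$. Set $b=18L$. For each $\lambda$, Theorem~1 applies with probability at least $1-\delta/2$. In that event the vector $m(\lambda)$ of Eq.~\eqref{eq:m} is within $1/10$ of the unit vector of its class.

The marginal $\psi_{s,I_x}$ is symmetric, so it is a linear function of the numbers $\tr(P\psi_s)\in[-1,1]$, where $P$ runs over the noise operators of $I_x$. Thus $f_x(s)$ is a uniformly Lipschitz function of boundedly many such numbers. We approximate its average over $s$ in three steps.
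\begin{enumerate}
\item Replace this function by a polynomial, with degree and coefficients bounded independently of $x$ and $N$. The average over $s$ becomes the normalized trace of the same polynomial in the operators $P^{\rm diag}$.
\item Fix an ordering in each monomial, replace $P^{\rm diag}$ by $\mathcal M_T(P)$, and take the real part of the trace. All these operators are contractions, so Lemma~6 controls the mean error.
\item At fixed $T$, discard the terms of $H$ beyond a fixed large distance from $x$. The Lieb--Robinson bound~\cite{LR} controls the error.
\end{enumerate}
Each error can be made arbitrarily small, uniformly in $N$, $x$ and $\lambda$. The result $y_x(\lambda)$ is uniformly bounded, continuous in $\lambda$, and depends only on random variables near $x$. By independence, $N^{-1}\sum_xy_x$ has variance $O(1/N)$.

Its mean $y(\lambda)$ is therefore a deterministic continuous function with $\Ed|m(\lambda)-y(\lambda)|\le\delta/20$ for large $N$. So for each $\lambda$, with probability at least $1-\delta$, Theorem~1 applies and $|m(\lambda)-y(\lambda)|\le1/10$. On this event $|y(\lambda)-e_\nu|\le1/5$, where $\nu$ is the class of the sample. At most one class satisfies this inequality, so $\nu$ is determined by $y(\lambda)$. By continuity it does not depend on $\lambda$. \qed

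\medskip
\noindent\textit{Proof of the Corollary. --} Suppose that Condition~2 holds. Take $\delta=1/10$ and $L$ large in the proof above. Let $I$ be a window and $I^+$ its enlargement by $2L$ sites on each side. At $\lambda=1$, conjugate with the nearest-neighbor circuit $U_N$ of the Appendix. At either endpoint the Hamiltonian is then a sum of independent random $Z$ fields plus noise.

Let $\rho$ be the marginal of an eigenstate in this frame on $I^+$ and its two neighboring sites. Let $E_k$ be the field energy of a $Z$ configuration $k$ on these sites. The expectation of $[H,|k'\rangle\langle k|]$ vanishes, so
\begin{equation}
|E_k-E_{k'}|\,|\rho_{kk'}|\le c_L\sigma ,
\end{equation}
with $c_L$ depending only on $L$. The $E_k$ are almost surely distinct. Hence the off-diagonal part of $\rho$ tends to zero in the mean as $\sigma\to0$, uniformly in $N$.

In the original frame, $\psi_{s,I^+}$ is therefore close to a mixture $\sum_kp_k\phi_{k,I^+}$ of marginals of eigenstates $\phi_k$ of $H_\pm$. By Uhlmann's theorem, a channel on the complement of $I^+$ takes $\psi_s$ close to $\sum_kp_k\phi_{k,I^+}\otimes|k\rangle\langle k|$. By Lemma~1(a), that complement is nearly independent of $I$. So the mean of $\sum_kp_k\|\phi_{k,I}-\psi_{s,I}\|_1$ is arbitrarily small if $L$ is large and $\sigma$ is then small.

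Since $\phi_{k,I}\in\mathcal K_\pm$, we can ensure $\Ed m_+(0)\ge3/4$ and $\Ed m_-(1)\ge3/4$. By the proof of Theorem~2, one of these two means is at most $1/5$. This is a contradiction. \qed

\section{Conclusions}

The SPT index of a localized chain needs only summable average tails of the l-bits. Under this condition almost all eigenstates share the index, the non-trivial time reversal class has asymptotically four-fold degenerate entanglement spectra, and no localized path connects different classes. For random chains with weak generic noise, the disorder average alone controls the index.

Like the earlier classifications, Theorems~1 and~2 assume localization and do not establish it for a microscopic model. The Corollary bounds the delocalization between two phases from below, but does not decide whether a thermal phase intervenes~\cite{Sahay,Jeyaretnam}. We have not computed the constants, and we have not shown whether the factor $\ell^2$ in Condition~2 of Theorem~1 can be dropped.

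Theorem~3 proves optimality of the exponent for Theorem~1 only. In the random singlet picture of infinite-randomness criticality, the fraction of pairs longer than $r$ decays as $1/r$~\cite{Fisher}. This suggests, but does not prove, that the exponent is also optimal for Theorem~2.

\appendix
\section{Cluster states and the threshold $1/r$}

\emph{The index.} The commuting gates $C_{ij}=(1+X_i+X_j-X_iX_j)/2$ satisfy $C_{ij}^2=1$ and $C_{ij}Z_iC_{ij}=Z_iX_j$. For $2\le n\le N$, let
\begin{equation}
U_n=C_{n,1}\prod_{i<n}C_{i,i+1},
\end{equation}
and let $\mathcal B_n$ be the image of the $Z$ basis under $U_n$. Its l-bits $U_nZ_iU_n$ commute with $\T$. The basis $\mathcal B_2$ is the eigenbasis of $H_+$. It consists of invariant product states and has index $+1$. The basis $\mathcal B_N$ is the eigenbasis of $H_-$.

To find its index, take an arc $[j,k]$ with the window in its interior, and apply only the gates inside this arc to a $Z$ basis state. This gives a $0$-open state with the same window marginal as the eigenstate. Time reversal flips only its end stabilizers $Z_jX_{j+1}$ and $X_{k-1}Z_k$. Thus we can take $u_\T=X_j$. Since ${}^\T\!X_j\,X_j=-1$, the index is $-1$.

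\medskip
\noindent\textit{Proof of Theorem 3. --} The three-site unitary
\begin{equation}
V_n=X_1X_nX_{n+1}\,C_{1,n}C_{n,n+1}C_{n+1,1}
\end{equation}
maps $\mathcal B_n$ onto $\mathcal B_{n+1}$. It equals $2\Pi-1$, where $\Pi$ projects onto $X_1=X_n=X_{n+1}$. So it commutes with $\T$, and its eigenvalue $-1$ has multiplicity six. In a $\T$-real basis it therefore lies in the connected group $SO(8)$. Join it to the identity in that group and apply the resulting path to $\mathcal B_n$. Concatenating these steps connects $\mathcal B_2$ to $\mathcal B_N$.

During a step, every l-bit with $i\notin\{1,2,n-1,n,n+1\}$ is unchanged and has range at most one. Declare five l-bits exceptional, including these, and call their labels $z_1,\dots,z_5$. Call the other labels $a_1,\dots,a_{N-5}$, in their order along the chain, and put $a_j=0$ outside this range.

We now spread the exceptional labels over all l-bits, in the spirit of matrix embedding in steganography~\cite{Crandall}. Set
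\begin{equation}
d_j=a_j+a_{j-5}\pmod 2,\qquad j=1,\dots,N.
\end{equation}
This maps $a$ bijectively to the words with even parity on each residue class of $j$ modulo $5$. The operator $(-1)^{d_j}$ is supported within distance $6$ of $j$.

Let $k=\lfloor\log_2(N/20)\rfloor$. In the residue class of $v\in\{1,\dots,5\}$, read the first $k$ bits of $d$ as the address of one of the next $2^k$ bits, and flip that bit if $z_v=1$. Call the resulting word $s$. Its parities reveal $z$, and its unchanged address bits then reveal $d$. So $s$ is a new labeling of the same basis.

The address bits are uniformly distributed, so $\Pr(s_j\ne d_j)\le2^{-k-1}\le20/N$. The new l-bits therefore satisfy
\begin{equation}
w_j(6)\le\|(-1)^{s_j}-(-1)^{d_j}\|_F^2\le80/N .
\end{equation}
The other two bounds follow because $w_j$ is non-increasing, is at most one, and vanishes for $r\ge N/2$. \qed

\medskip
These bases diagonalize a continuous path of symmetric Hamiltonians with exponentially decaying interactions. Take a linear combination of the original l-bits, and lower the five exceptional coefficients to $O(e^{-N})$ before each step.

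\emph{Exceptional eigenstates.} Fix an arc. The sixteen states of $\mathcal B_N$ that differ only in the four labels adjacent to its two boundary bonds span a product subspace $V_{\rm in}\otimes V_{\rm out}$. Both factors are $\T$-invariant. The subspace therefore has a $\T$-invariant orthonormal basis containing a product state across the boundary of the arc. Using this basis changes each $\tau_i$ by $O(2^{-N/2})$ in Frobenius norm, yet creates an eigenstate of Schmidt rank one. So the exceptions in Theorem~1 cannot be removed.

\end{document}
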